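# Regular Lie groups are locally μ-convex, and one-parameter groups detect smooth vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Lie group which is regular in Milnor's sense is locally μ-convex, and hence has the strong Trotter property. Thus the hypothesis of the Neeb–Salmasian linearity theorem holds for all regular groups. We then consider continuous representations, on arbitrary locally convex spaces, of regular or locally exponential Lie groups with barrelled Lie algebra. We show that a vector is smooth as soon as it is smooth along each one-parameter subgroup. For Fréchet and Silva Lie groups the same holds at each finite order of differentiability. For general barrelled Lie algebras at most one derivative is lost, and this loss can occur.

## 1. Introduction

Lie groups are modelled on Hausdorff locally convex spaces, with the calculus used in [NS]. Let $G$ be a Lie group with Lie algebra $\mathfrak g$. Fix a chart $\kappa$ from an identity neighbourhood $O$ onto a convex open subset of $\mathfrak g$, with $\kappa(1)=0$ and $T_1\kappa=\mathrm{id}$. Put $\psi=\kappa^{-1}$. For a continuous seminorm $p$ on $\mathfrak g$, write $\|g\|_p=p(\kappa(g))$ if $g\in O$, and $\|g\|_p=\infty$ otherwise.

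The group is *locally μ-convex* if for every such $p$ there is a continuous seminorm $q$ such that, for all $n$,
$$\|\psi(a_1)\cdots\psi(a_n)\|_p\le \sum_i q(a_i)\qquad\text{whenever }\sum_i q(a_i)\le1 .$$

Let $\delta\gamma=\gamma^{-1}\gamma'$ denote the left logarithmic derivative. The group is *regular* if each $\xi\in C^\infty([0,1],\mathfrak g)$ equals $\delta\gamma$ for a curve with $\gamma(0)=1$, and the evolution map $\xi\mapsto\gamma(1)$ is smooth. We only need continuity of this map at $0$, on its domain, in the $C^\infty$-topology:

**(C)** For each identity neighbourhood $U$ there are an integer $d\ge1$ and a continuous seminorm $p$ with the following property. If $\gamma:[0,1]\to G$ is smooth, $\gamma(0)=1$, and $p((\delta\gamma)^{(j)}(t))\le1$ for all $t$ and $0\le j<d$, then $\gamma(1)\in U$.

Whenever representations occur, $G$ is assumed to have a smooth exponential function. This is automatic for regular groups. Let $\pi$ be a representation on a locally convex space $V$ which is *continuous*, meaning that $G\times V\to V$ is continuous. Let $A_x=\overline{d\pi}(x)$ be the generator of $t\mapsto\pi(\exp tx)$. Let $V^k$ be the space of vectors whose orbit map is $C^k$, and put
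$$\mathcal D^k=\bigcap_{x_1,\dots,x_k\in\mathfrak g}\mathcal D(A_{x_1}\cdots A_{x_k}),\qquad \mathcal P^k=\bigcap_{x\in\mathfrak g}\mathcal D(A_x^k).$$
For $k=\infty$, take the intersection over all finite $k$. Then $V^k\subseteq\mathcal D^k\subseteq\mathcal P^k$, and $\mathcal P^k$ consists of the vectors that are $C^k$ for each one-parameter group separately. For $v\in\mathcal D^k$ put
$$\omega_v^k(x_1,\dots,x_k)=A_{x_1}\cdots A_{x_k}v,\qquad \omega^0_v=v .$$

### Previous results

Building on [Ne10] and [BB], Neeb and Salmasian proved that $\omega^1_v$ is linear for all $v\in\mathcal D^1$ if $G$ has the *Trotter property* [NS, Thm. 4.6]. This property says that $(\exp(tx/n)\exp(ty/n))^n\to\exp(t(x+y))$ locally uniformly in $t$. Locally exponential groups have it [NS, Prop. 3.5]. They deduced $\mathcal D^k=V^k$ for Fréchet–Lie groups in two cases [NS, Thms. 4.10, 5.3]:

- $G$ is locally exponential and $V$ is metrizable;
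- $G$ has the Trotter property and $\pi$ is unitary with $V^1$ dense.

The strongest later results known to me are the following.

**The Trotter property.** The *strong Trotter property* asks that $\gamma(t/n)^n\to\exp(t\gamma'(0))$, locally uniformly in $t\ge0$, for every $C^1$-curve with $\gamma(0)=1$. Glöckner proved it for $R$-regular groups, whose evolution map is defined and smooth on regulated curves [Gl, Thm. I]. Hanusch proved it for all locally μ-convex groups [H2, Thm. 1]. He also showed that local μ-convexity is equivalent to continuity of the evolution map in the $C^0$-topology [H1, Thm. 1], and treated sequential variants in [H3]. All these hypotheses require continuity with respect to uniform convergence, whereas Milnor's definition provides it only in the $C^\infty$-topology.

**Differentiable vectors.** Neeb, Salmasian and Zellner proved $\mathcal D^k=V^k$ under hypothesis (c) below, provided $\mathfrak g$ is metrizable and Baire and $V$ is metrizable [NSZ, Thm. 1.1]. For unitary representations of $R$-regular Fréchet–Lie groups, Zellner proved that $v\in\mathcal D^\infty$ is smooth if all $\omega_v^k$ are continuous and multilinear [Z, Prop. 2.3].

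### New results

**Theorem A.** *Every Lie group satisfying* (C) *is locally μ-convex. In particular, every regular Lie group is locally μ-convex and has the strong Trotter property.*

By [H1, Thm. 1], $C^\infty$-continuity and $C^0$-continuity of the evolution map are therefore equivalent for every Lie group.

**Theorem B.** *Let $\pi$ be a continuous representation of $G$ on a locally convex space $V$. Assume one of the following:*

- (a) *$G$ is regular, or more generally satisfies* (C);
- (b) *$G$ is locally exponential;*
- (c) *continuous curves $[0,1]\to V$ have integrals in $V$, and the points of $V$ are separated by those $\lambda\in V'$ for which all functions $g\mapsto\lambda(\pi(g)w)$, $w\in V$, are $C^1$.*

*Then the following hold for all integers $k\ge1$.*

1. *For $v\in\mathcal D^k$ the map $\omega_v^k$ is multilinear, and $v\in V^k$ if and only if $\omega_v^1,\dots,\omega^k_v$ are continuous.*
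2. *If $\mathfrak g$ is barrelled, then $\mathcal D^1=V^1$ and $\mathcal P^k=\mathcal D^k\subseteq V^{k-1}$. In particular,*
$$\mathcal P^\infty=\mathcal D^\infty=V^\infty .$$
3. *If $\mathfrak g$ is barrelled and the topological space $\mathfrak g^k$ is compactly generated, then $\mathcal P^k=\mathcal D^k=V^k$. This applies if $\mathfrak g$ is Fréchet, metrizable and barrelled, or Silva.*

Hypothesis (c) holds for unitary representations with $V^1$ dense. Part 1 was known in cases (b) and (c).

Parts 2 and 3 contain the equalities $\mathcal D^k=V^k$ quoted above and go beyond them in three ways.

- They apply to all continuous representations of regular groups with barrelled Lie algebra. No unitarity, metrizability, completeness of $V$, or prior supply of differentiable vectors is needed.
- They cover LF-groups such as $\mathrm{Diff}_c(M)$ and $C_c^\infty(M,K)$ for noncompact $M$, where the earlier Baire category arguments are unavailable.
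- They require only the pure powers $A_x^k$. The existence of the mixed products is a conclusion. The finite-dimensional prototype of this is Goodman's theorem [Go].

The hypotheses on $\mathfrak g$ cannot simply be omitted.

**Theorem C.**

1. *There is a continuous isometric Banach representation of the additive group of a complete barrelled space such that $\mathcal D^m\ne V^m$ for every finite $m\ge2$.*
2. *There is a smooth unitary representation of a regular, locally exponential abelian Lie group such that $\mathcal D^\infty\not\subseteq V^1$.*

I do not decide whether Theorem B holds with none of (a)–(c). Section 8 gives applications to positive definite functions, continuous homomorphisms and Lie supergroups.

## 2. Two elementary estimates

From now on, seminorms are continuous unless stated otherwise. Integrals are taken in the completion.

**Lemma 2.1.** *Let $M$ be a manifold and $K\subseteq M$ compact. Let $F$ be a smooth $\mathfrak g$-valued map on a neighbourhood of $K\times\{0\}$ in $M\times\mathfrak g$, with $F(u,0)=0$. For each seminorm $p$ there are a neighbourhood $U$ of $K$ and a seminorm $q$ such that $F(u,a)$ is defined and $p(F(u,a))\le q(a)$ for $u\in U$ and $q(a)\le1$.*

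*Proof.* By continuity and compactness, choose $U$ and $q$ with $p(d_2F(u,a)b)\le1$ for $u\in U$ and $q(a),q(b)\le1$. By homogeneity, $p(d_2F(u,a)b)\le q(b)$ for all $b$. Integrate along the segment from $0$ to $a$. ∎

Similarly, let $\pi$ be continuous, $K\subseteq G$ compact, and $p$ a seminorm on $V$. Then there are a neighbourhood $U$ of $K$ and a seminorm $q$ on $V$ with
$$p(\pi(g)w)\le q(w)\qquad(g\in U,\ w\in V).\tag{1}$$

## 3. Proof of Theorem A

We first obtain from (C) a weak form of μ-convexity with an exponent $1/d$. We then remove the exponent by comparing long products with their Taylor approximations on all dyadic scales. The smooth concatenation in the first step is a standard device (cf. [H1, H3]). The second step is inspired by Lyons' extension theorem [Ly] and the noncommutative sewing lemma [FPM].

**Lemma 3.1.** *Assume* (C). *For each identity neighbourhood $U$ there are an integer $d\ge1$ and a seminorm $q$ such that, for all $n$,*
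$$\sum_{i=1}^n q(a_i)^{1/d}\le1\quad\Longrightarrow\quad\psi(a_1)\cdots\psi(a_n)\in U .$$

*Proof.* Take $d$ and $p$ from (C). Choose a smooth $\beta:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Let $\eta(s,a)$ be the logarithmic derivative of $s\mapsto\psi(\beta(s)a)$. It is smooth, and $\eta(s,0)=0$. Lemma 2.1 gives a seminorm $q$, with unit ball in $\kappa(O)$, such that
$$p(\partial_s^j\eta(s,a))\le2^{-d}q(a)\qquad(0\le s\le1,\ 0\le j<d,\ q(a)\le1).$$

Suppose $\sum q(a_i)^{1/d}\le1$. Divide $[0,1]$ into intervals $[t_{i-1},t_i]$ of positive lengths $l_i\ge\frac12q(a_i)^{1/d}$. On the $i$-th interval put
$$\gamma(t)=\psi(a_1)\cdots\psi(a_{i-1})\,\psi\big(\beta((t-t_{i-1})/l_i)\,a_i\big).$$
This is a smooth curve. On the $i$-th interval and for $j<d$,
$$p((\delta\gamma)^{(j)})\le l_i^{-j-1}2^{-d}q(a_i)\le (2l_i)^{-d}q(a_i)\le1.$$
Hence $\psi(a_1)\cdots\psi(a_n)=\gamma(1)\in U$. ∎

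A *word* is a finite sequence $a=(a_1,\dots,a_n)$ in $\mathfrak g$. Given a seminorm $q$, its *weight* is $|a|=\sum q(a_i)$. Concatenation is written $ab$. The next lemma holds in every Lie group.

**Lemma 3.2.** *Given $N\ge1$ and a seminorm $p$, there are a seminorm $q$ and elements $g(a)\in G$, defined for all words with $|a|\le1$, with the following properties. We have $g(\emptyset)=1$, $g(x)=\psi(x)$ for one-letter words, and*
$$\|g(a)\|_p\le|a|,\qquad \|g(a)g(b)g(c)g(abc)^{-1}\|_p\le|abc|^{N+1}\quad\text{if }|abc|\le1.$$

*Proof.* For $y=(y_1,\dots,y_N)\in\mathfrak g^N$ put $\gamma_y(t)=\psi(ty_1+\dots+t^Ny_N)$. This identifies $\mathfrak g^N$ with the group of $N$-jets at $0$ of smooth curves starting at $1$. Denote its product by $*$. The dilations $\lambda_sy=(sy_1,\dots,s^Ny_N)$, $s>0$, are automorphisms, and $\gamma_{\lambda_sy}(t)=\gamma_y(st)$.

Taylor expansion of the multiplication in the chart gives
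$$(y*y')_j=y_j+y_j'+Q_j(y,y').$$
Here $Q_j$ is a finite sum of continuous multilinear expressions in components of $y$ and $y'$. In each expression both $y$ and $y'$ occur, and the indices of the components add up to $j$.

Put $\iota(x)=(x,0,\dots,0)$ and $Z(a)=\iota(a_1)*\dots*\iota(a_n)$. We claim that for each seminorm $\rho$ there is a seminorm $q$ such that
$$\rho(Z_j(a))\le|a|^j\qquad\text{for all words }a\text{ and }1\le j\le N.\tag{2}$$
We use induction on $j$, for all $\rho$ simultaneously. For $j=1$ we have $Z_1(a)=\sum a_i$. For $j\ge2$,
$$Z_j(a)=\sum_iQ_j\big(Z(a_1,\dots,a_{i-1}),\iota(a_i)\big).$$
Each nonzero term of the $i$-th summand contains $a_i$ exactly $e\ge1$ times, and otherwise contains components $Z_l$ whose indices add up to $j-e$. By continuity and the induction hypothesis, for a suitable $q$ its $\rho$-seminorm is at most
$$q(a_i)^e|a|^{j-e}\le q(a_i)|a|^{j-1}.$$
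Summing gives $\rho(Z_j(a))\le C|a|^j$, with $C$ independent of the word and its length. Enlarging $q$ proves (2).

Now consider
$$R(t,y,y',y'')=\kappa\big(\gamma_y(t)\gamma_{y'}(t)\gamma_{y''}(t)\gamma_{y*y'*y''}(t)^{-1}\big).$$
This map is smooth near $[0,1]\times\{0\}$ and vanishes on that set. By the definition of $*$, its $t$-derivatives of orders $0,\dots,N$ vanish at $t=0$.

By compactness of $[0,1]$ there is a seminorm $\rho\ge Np$ with the following property. If $0\le t\le1$ and all components of $y,y',y''$ lie in the unit ball of $\rho$, then all expressions above are defined and $p(\partial_t^{N+1}R)\le1$. For these arguments Taylor's formula gives
$$p(R(t,y,y',y''))\le t^{N+1}.\tag{3}$$

Choose $q$ by (2) and put $g(a)=\gamma_{Z(a)}(1)$. Then $\|g(a)\|_p\le\frac1N\sum_{j=1}^N|a|^j\le|a|$. Suppose $s>0$ and $|abc|\le s\le1$. By (2), we may apply (3) with
$$t=s,\qquad y=\lambda_{1/s}Z(a),\qquad y'=\lambda_{1/s}Z(b),\qquad y''=\lambda_{1/s}Z(c).$$
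This yields $\|g(a)g(b)g(c)g(abc)^{-1}\|_p\le s^{N+1}$. Take the infimum over $s$. ∎

*Proof of Theorem A.* Write $\Pi(a)=\psi(a_1)\cdots\psi(a_n)$. We first show that for each identity neighbourhood $U$ there is a seminorm $q$ with
$$|a|\le1\quad\Longrightarrow\quad\Pi(a)\in U.\tag{4}$$

**Choices.** Make the following choices, in this order.

- Choose an identity neighbourhood $U_0$ with $U_0U_0\subseteq U$. Let $(d,p_0)$ be given by Lemma 3.1 for $U_0$.
- By Lemma 2.1, choose an identity neighbourhood $U_1$ and a seminorm $p_1$ such that $\|\sigma r\sigma^{-1}\|_{p_0}\le\|r\|_{p_1}$ for $\sigma\in U_1$ and $\|r\|_{p_1}\le1$.
- Let $(d',p_2)$ be given by Lemma 3.1 for $U_1$, and put $M=2\sum_{k\ge0}2^{-k/d'}$.
- Let $q$ and $g$ be given by Lemma 3.2 for $N=2d-1$ and $p=p_0+2^dp_1+M^{d'}p_2$.

**A tree of subwords.** Let $|a|\le1$. Every nonempty word $w$ can be written as $w=w^-x_ww^+$, where $x_w$ is a single letter and $|w^\pm|\le|w|/2$. Indeed, take for $x_w$ the first letter at which the accumulated weight is at least $|w|/2$.

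Starting with $a$, split all nonempty words recursively in this way. We obtain a finite tree of nonempty subwords of $a$, with root $a$ at depth $0$. The nodes of depth $k$ occupy disjoint positions in $a$, and each has weight at most $2^{-k}$. Therefore
$$\sum_w|w|^2\le\sum_{k\ge0}2^{-k}|a|\le2.\tag{5}$$

Put
$$E(w)=\Pi(w)g(w)^{-1},\qquad\tau_w=g(w^-)g(x_w),\qquad r_w=g(w^-)g(x_w)g(w^+)g(w)^{-1}.$$
Then $E(\emptyset)=1$. Since $\Pi(w)=\Pi(w^-)g(x_w)\Pi(w^+)$, we have
$$E(w)=E(w^-)\cdot\tau_wE(w^+)\tau_w^{-1}\cdot r_w .$$
Iterating this identity expresses $E(a)$ as a product, in some order, with one factor for each node:
$$E(a)=\prod_w\sigma_wr_w\sigma_w^{-1}.\tag{6}$$
Here $\sigma_w$ is a possibly empty product of elements $\tau_u$ belonging to distinct ancestors $u$ of $w$.

**Estimates.** A node has at most one ancestor $u$ of each depth $k$. The corresponding $\tau_u$ has two factors, each of $p_2$-size at most $M^{-d'}2^{-k}$. So the $d'$-th roots of the $p_2$-sizes of all factors of $\sigma_w$ add up to at most $2M^{-1}\sum_k2^{-k/d'}=1$. Thus $\sigma_w\in U_1$, and consequently
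$$\|\sigma_wr_w\sigma_w^{-1}\|_{p_0}\le\|r_w\|_{p_1}\le2^{-d}|w|^{2d}.$$
By (5), the $d$-th roots of these numbers add up to at most $1$. Hence (6) gives $E(a)\in U_0$. Also $\|g(a)\|_{p_0}\le1$, so $g(a)\in U_0$. Thus $\Pi(a)=E(a)g(a)\in U$, which proves (4).

**Conclusion.** Let $p$ now be any seminorm. By Lemma 2.1 there are an identity neighbourhood $U\subseteq O$ and a seminorm $q_1$ with
$$p\big(\kappa(h\psi(x))-\kappa(h)\big)\le q_1(x)\qquad(h\in U,\ q_1(x)\le1).$$
Choose $q\ge q_1$ satisfying (4) for this $U$. If $|a|\le1$, all partial products of $\Pi(a)$ lie in $U$, and telescoping gives $\|\Pi(a)\|_p\le|a|$. So $G$ is locally μ-convex. The strong Trotter property follows from [H2, Thm. 1]. ∎

## 4. First derivatives

The following argument adapts Zellner's approximation by step functions [Z, Prop. 2.3].

**Proposition 4.1.** *Let $G$ have a smooth exponential function and be locally μ-convex or locally exponential. Let $\Omega\subseteq G$ be open and $\phi:\Omega\to V$ continuous. Suppose that*
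$$D\phi(g,x)=\frac{d}{dt}\Big|_{t=0}\phi(g\exp tx)$$
*exists and is continuous on $\Omega\times\mathfrak g$. Then $\phi$ is $C^1$.*

*Proof.* Let $\gamma$ be a smooth curve in $\Omega$, defined near $[0,1]$, and put $\xi=\delta\gamma$. We show that
$$\phi(\gamma(1))-\phi(\gamma(0))=\int_0^1D\phi(\gamma(t),\xi(t))\,dt.\tag{7}$$
After a left translation, $\gamma(0)=1$. Put $t_j=j/n$. For large $n$ we construct $x_0,\dots,x_{n-1}\in\mathfrak g$ such that the products $e_j=\exp(x_0/n)\cdots\exp(x_{j-1}/n)$ satisfy
$$x_j-\xi(t_j)\to0,\qquad e_j\gamma(t_j)^{-1}\to1\tag{8}$$
uniformly in $j$ as $n\to\infty$.

If $G$ is locally exponential, take $x_j=n\log(\gamma(t_j)^{-1}\gamma(t_{j+1}))$. Then $e_j=\gamma(t_j)$, and Taylor's formula gives (8).

If $G$ is locally μ-convex, take $x_j=\xi(t_j)$ and put $b(t,h)=\gamma(t)\exp(h\xi(t))\gamma(t+h)^{-1}$. Then $b(t,0)=1$ and $\partial_hb(t,0)=0$. So $\|b(t,h)\|_q=O(h^2)$ uniformly in $t\in[0,1]$, for every $q$. Since
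$$e_j\gamma(t_j)^{-1}=b(t_0,1/n)\cdots b(t_{j-1},1/n),$$
local μ-convexity gives $\max_j\|e_j\gamma(t_j)^{-1}\|_p=O(1/n)$ for every $p$. This proves (8).

For large $n$ the arcs $e_j\exp(sx_j/n)$, $0\le s\le1$, lie in $\Omega$, and
$$\phi(e_n)-\phi(1)=\frac1n\sum_{j=0}^{n-1}\int_0^1D\phi\big(e_j\exp(sx_j/n),x_j\big)\,ds .$$
By (8), continuity of $D\phi$, and compactness of $(\gamma,\xi)([0,1])$, the difference between the integrand and $D\phi(\gamma(t_j),\xi(t_j))$ tends to $0$ uniformly. Letting $n\to\infty$ gives (7).

Applying (7) to subarcs gives $(\phi\circ\gamma)'=D\phi(\gamma,\delta\gamma)$. Hence the directional derivatives of $\phi$ exist in every chart. In the left trivialization of $TG$ they are given by the continuous map $D\phi$. ∎

*Proof of Theorem B(1).* Case (c) is [NSZ, Lemma 1.1 and Thm. 1.1(i)]. In cases (a) and (b), $G$ has the Trotter property, by Theorem A with [H2, Thm. 1] and by [NS, Prop. 3.5] respectively. So $\omega_w^1$ is linear for all $w\in\mathcal D^1$ by [NS, Thm. 4.6]. It follows that $\omega^k_v$ is multilinear.

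If $v\in V^k$, the maps $\omega_v^j$, $j\le k$, are iterated left invariant derivatives of the orbit map, so they are continuous.

Conversely, assume that they are continuous. Then $F_j(g,z)=\pi(g)\omega_v^j(z)$ is continuous on $G\times\mathfrak g^j$ for $j\le k$. For $j<k$, Theorem A and Proposition 4.1 show that $F_j(\cdot,z)$ is $C^1$, with derivative $F_{j+1}(g,x,z)$ in the direction $g\cdot x$. Thus $F_j$ has continuous partial derivatives, and
$$dF_j(g,z)(g\cdot x,y)=F_{j+1}(g,x,z)+\sum_{i=1}^jF_j(g,z_1,\dots,y_i,\dots,z_j).$$
Induction on $l$ shows that $F_j$ is $C^l$ whenever $j+l\le k$. In particular the orbit map $F_0$ is $C^k$. ∎

From now on write $T_x=\pi(\exp x)$ and $\Delta_x=T_x-1$. For $w\in\mathcal D(A_x)$,
$$\Delta_{tx}w=t\int_0^1T_{\tau tx}A_xw\,d\tau.\tag{9}$$

**Lemma 4.2.** *In the setting of Theorem B, let $\mathfrak g$ be barrelled. Then $\omega_v^k$ is separately continuous for every $v\in\mathcal D^k$. In particular, $\mathcal D^1=V^1$.*

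*Proof.* Let $k=1$, and let $p$ be a seminorm on $V$. Take $U$ and $q$ from (1) with $K=\{1\}$, and an open balanced $0$-neighbourhood $W$ with $\exp W\subseteq U$. By linearity, $B=\{x:q(A_xv)\le1\}$ is absolutely convex and absorbing. Its closure is a barrel, hence a $0$-neighbourhood.

Let $x$ be the limit of a net $(x_i)$ in $B$, and let $t>0$ satisfy $tx\in W$. Eventually $tx_i\in W$, and then (9) gives $p(\Delta_{tx_i}v)\le t$. Hence $p(\Delta_{tx}v)\le t$. Dividing by $t$ and letting $t\to0$ gives $p(A_xv)\le1$ on $\overline B$. So $\omega^1_v$ is continuous.

Next, let $f:\mathfrak g\to V$ be continuous and linear with values in $\mathcal D(A_x)$. Then $A_xf$ is the pointwise limit of the maps $n\Delta_{x/n}f$, so it is continuous by the Banach–Steinhaus theorem. Applying this repeatedly to $x_i\mapsto A_{x_i}\cdots A_{x_k}v$ proves separate continuity. ∎

## 5. From pure powers to mixed products

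**Proposition 5.1.** *For every continuous representation and every integer $m\ge2$, we have $V^{m-1}\cap\mathcal P^m\subseteq\mathcal D^m$.*

*Proof.* Let $v\in V^{m-1}\cap\mathcal P^m$. We first show that every smooth curve $\gamma$ with $\gamma(0)=1$ gives an expansion
$$\pi(\gamma(t))v=v_0+tv_1+\dots+t^mv_m+o(t^m),\qquad v_j\in V.\tag{10}$$

Put $x=\gamma'(0)$ and $a(t)=\kappa(\exp tx)$. Near $0$ we can write $\kappa(\gamma(t))=a(t)+t^2b(t)$ with $b$ smooth. The function $f(y)=\pi(\psi(y))v$ is $C^{m-1}$, so
$$\pi(\gamma(t))v=T_{tx}v+t^2\int_0^1H(t,s)\,ds,\qquad H(t,s)=df\big(a(t)+st^2b(t)\big)\,b(t).$$
The curve $T_{tx}v$ is $C^m$ because $v\in\mathcal P^m$. The map $H$ is $C^{m-2}$, so
$$H(t,s)=\sum_{j=0}^{m-2}t^jH_j(s)+o(t^{m-2})$$
uniformly for $s\in[0,1]$. By the chain rule, each $H_j$ is a polynomial in $s$ with coefficients in $V$, so its integral lies in $V$. This proves (10).

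Now fix $x_1,\dots,x_m\in\mathfrak g$ and put
$$w=A_{x_2}\cdots A_{x_m}v,\qquad w_t=t^{1-m}\Delta_{tx_2}\cdots\Delta_{tx_m}v.$$
We must show that $w\in\mathcal D(A_{x_1})$. The map $\Phi(s_2,\dots,s_m)=T_{s_2x_2}\cdots T_{s_mx_m}v$ is $C^{m-1}$, and $w_t$ is the average of $\partial_2\cdots\partial_m\Phi$ over the cube $t[0,1]^{m-1}$. Hence $w_t\to w$ as $t\to0$. By continuity of the action, $\Delta_{tx_1}w_t\to0$.

Thus $\Delta_{tx_1}\cdots\Delta_{tx_m}v=o(t^{m-1})$. This expression is a linear combination of curves of the form (10), so it equals $t^mz+o(t^m)$ for some $z\in V$. In other words,
$$z_t:=t^{-1}\Delta_{tx_1}w_t\longrightarrow z .$$
Fix $s\ne0$ and put $t=s/n$. Then
$$\Delta_{sx_1}w_t=t\sum_{j=0}^{n-1}T_{jtx_1}z_t .$$
Let $n\to\infty$, using (1) on the compact set $\exp([0,1]sx_1)$. We obtain $\Delta_{sx_1}w=\int_0^sT_{\tau x_1}z\,d\tau$. Therefore $A_{x_1}w$ exists and equals $z$. ∎

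## 6. Joint continuity

Separately continuous multilinear maps on a barrelled space need not be continuous. We overcome this by combining barrelledness with finite-difference interpolation of the classical Marchaud type.

**Proposition 6.1.** *In the setting of Theorem B, let $\mathfrak g$ be barrelled, $m\ge2$, and $v\in\mathcal D^{m-1}\cap\mathcal P^m$. Then $\omega_v^1,\dots,\omega_v^{m-1}$ are continuous.*

*Proof.* Call a $V$-valued expression *uniformly* $O(t^\alpha)$ if the following holds. For each seminorm $p$ on $V$ there are a constant $C$ and a balanced $0$-neighbourhood $W\subseteq\mathfrak g$ such that its $p$-seminorm is at most $Ct^\alpha$ whenever $0<t\le1$ and all its Lie algebra variables lie in $W$. By (1), such estimates are preserved by applying $T_{\tau x}$, where $x$ is a Lie algebra variable and $\tau$ ranges over a bounded interval.

Consider the statement
$$\mathsf H(j,r,\alpha):\qquad\Delta_{ty}^r\,\omega_v^j(z)\ \text{ is uniformly }O(t^\alpha),$$
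with variables $y\in\mathfrak g$ and $z\in\mathfrak g^j$. We have $\Delta^r_{ty}T_u=T_u\Delta^r_{t\,\mathrm{Ad}(\exp(-u))y}$, and the adjoint action is continuous. Therefore $\mathsf H(j,r,\alpha)$ implies
$$\Delta_{ty}^rT_u\,\omega_v^j(z)\ \text{ is uniformly }O(t^\alpha),\tag{11}$$
with $u\in\mathfrak g$ as an additional variable.

For $r\ge2$ let
$$L_r(X)=\sum_{i=1}^{r-1}\frac{(-1)^{i-1}}{i}(X-1)^i .$$
This polynomial differs from $\log X$ by $O((X-1)^r)$ near $X=1$.

**Step 1: gaining regularity.** Put $\theta=1-1/m$. We claim that, for $\alpha>0$,
$$\mathsf H(0,r,\alpha)\ \Longrightarrow\ \mathsf H(0,r+1,1+\theta\alpha).\tag{12}$$

Fix $p$. By (11) and (1) there are $W$, $C$ and a seminorm $q$ on $V$ with
$$p(\Delta_{ty}^rT_uv)\le Ct^\alpha,\qquad p(\Delta_{ty}^rw)\le q(w)$$
for $u,y\in W$, $0<t\le1$ and $w\in V$.

Fix any $x\in\mathfrak g$, and choose $s_x>0$ with $ms_xx\in W$. Write $L_m(X)=\sum_{i=0}^{m-1}c_iX^i$. Since $L_m(e^\zeta)=\zeta+O(\zeta^m)$, we have $\sum_ic_ii^l=\delta_{l,1}$ for $0\le l<m$. Taylor's formula for the $C^m$-curve $s\mapsto T_{sx}v$ therefore gives
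$$q\Big(A_xv-s^{-1}\sum_ic_iT_{isx}v\Big)\le C_xs^{m-1}\qquad(0<s\le s_x).$$
It follows that
$$p(\Delta_{ty}^rA_xv)\le C_x'\,(s^{-1}t^\alpha+s^{m-1})\qquad(y\in W,\ 0<t\le1,\ 0<s\le s_x).$$
Taking $s=s_xt^{\alpha/m}$ shows that
$$\nu(x):=\sup_{y\in W,\ 0<t\le1}t^{-\theta\alpha}\,p(\Delta_{ty}^rA_xv)<\infty .$$

The set $W$ does not depend on $x$. By Lemma 4.2, $\nu$ is thus a pointwise finite supremum of continuous seminorms on $\mathfrak g$. As $\mathfrak g$ is barrelled, $\nu$ is continuous. Hence $\Delta_{ty}^rA_xv$ is uniformly $O(t^{\theta\alpha})$ in both variables $x$ and $y$. Now (12) follows from
$$\Delta_{ty}^{r+1}v=t\int_0^1T_{\tau ty}\Delta_{ty}^rA_yv\,d\tau .$$

By (9) and Lemma 4.2, $\mathsf H(0,1,1)$ holds. Iterating (12) gives $\mathsf H(0,r,\alpha_r)$ with $\alpha_r=m(1-\theta^r)$. Fix $r\ge2$ with $\alpha_r>m-1$.

**Step 2: passing to derivatives.** Let $0\le j\le m-2$. Assume that $\omega^j_v$ is continuous and that $\mathsf H(j,r,\alpha)$ holds with $\alpha>1$. We claim that $\omega_v^{j+1}$ is continuous and that $\mathsf H(j+1,r,\alpha-1)$ holds.

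Put $w=\omega_v^j(z)\in\mathcal D^1$ and $B_s=s^{-1}L_r(T_{sx})$. As $s\to0$, we have $s^{-1}\Delta_{sx}w\to A_xw$. By continuity of the action, $s^{-1}\Delta^i_{sx}w\to0$ for $i\ge2$. Thus $B_sw\to A_xw$ for fixed $x$ and $z$.

The polynomial $L_r(X^2)-2L_r(X)$ vanishes to order at least $r$ at $1$. So it equals $S(X)(X-1)^r$ for a polynomial $S$, and
$$(B_{2s}-B_s)w=(2s)^{-1}S(T_{sx})\Delta_{sx}^rw$$
is uniformly $O(s^{\alpha-1})$. Sum over $s=2^{-l}t$, $l\ge1$. Since $\alpha>1$, we obtain
$$A_xw-B_tw\ \text{ is uniformly }O(t^{\alpha-1}).\tag{13}$$

Take $t=1$. The vector $B_1w$ depends continuously on $(x,z)$. So (13) shows that each seminorm of $\omega_v^{j+1}(x,z)=A_xw$ is bounded on some $0$-neighbourhood. Being multilinear, $\omega_v^{j+1}$ is continuous.

Moreover,
$$\Delta_{ty}^rA_xw=\Delta_{ty}^r(A_xw-B_tw)+t^{-1}\Delta_{ty}^rL_r(T_{tx})w .$$
Both terms are uniformly $O(t^{\alpha-1})$, the first by (13) and the second by (11). This proves the claim.

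Since $\alpha_r-j>1$ for $j\le m-2$, Step 2 applies successively to $j=0,\dots,m-2$. ∎

*Proof of Theorem B(2).* Lemma 4.2 gives $\mathcal P^1=\mathcal D^1=V^1$. Let $m\ge2$, assume $\mathcal P^{m-1}=\mathcal D^{m-1}$, and let $v\in\mathcal P^m$. Then $v\in\mathcal D^{m-1}$. Proposition 6.1 and part 1 give $v\in V^{m-1}$. Proposition 5.1 then gives $v\in\mathcal D^m$. ∎

*Proof of Theorem B(3).* We use induction on $k$, the case $k=1$ being known. The closed subspace $\mathfrak g^{k-1}$ of $\mathfrak g^k$ is also compactly generated. Let $v\in\mathcal P^k=\mathcal D^k$. By parts 1 and 2, it suffices to prove that $\omega_v^k$ is continuous.

For each $x$ we have $A_xv\in\mathcal D^{k-1}=V^{k-1}$, so $z\mapsto\omega_v^k(z,x)$ is continuous. Let $K\subseteq\mathfrak g^{k-1}$ be compact. The linear maps $\omega_v^k(z,\cdot)$, $z\in K$, are then pointwise bounded, and they are continuous by Lemma 4.2. By Banach–Steinhaus they are equicontinuous. Hence $\omega_v^k$ is continuous on $K\times\mathfrak g$. It is therefore continuous on every compact subset of $\mathfrak g^k$, and so continuous. ∎

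## 7. Proof of Theorem C

**Part 1.** Let $\mathcal S$ be the Fréchet space of rapidly decreasing real sequences. Let $G=\mathbb R^{(\mathbb N)}\times\mathcal S$, where the first factor has the locally convex direct sum topology. This space is complete and barrelled, and its additive group is regular and locally exponential.

Let $V$ be the $c_0$-sum of copies of $C_0(\mathbb R^2)$, indexed by $(n,k)\in\mathbb N^2$. Let $(a,b)\in G$ act on the $(n,k)$-component by $f\mapsto f(\,\cdot+(a_n,b_k))$. This action is isometric, and finitely supported families have continuous orbits. Hence the representation is continuous.

Fix $m\ge2$. We use the classical fact that pure derivatives do not control mixed ones in the supremum norm. Choose $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. Put
$$h(\zeta)=\zeta_1^{m-1}\zeta_2\,\chi(\zeta),\qquad u_N(\zeta)=\sum_{i=1}^N2^{-im}h(2^i\zeta).$$
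The derivatives of $u_N$ of orders $0,\dots,m-1$ are bounded independently of $N$. So are $\partial_1^mu_N$ and $\partial_2^mu_N$, because $\partial_1^mh$ and $\partial_2^mh$ vanish outside the annulus $1<|\zeta|<2$. However, $\partial_1^{m-1}\partial_2u_N(0)=(m-1)!\,N$.

For each $(n,k)$ we can therefore choose a scalar multiple $v_{n,k}$ of some $u_N$ such that
$$\max_{0<j<m}\|\partial_1^j\partial_2^{m-j}v_{n,k}\|_\infty=k^n,$$
while all other derivatives of orders $0,\dots,m$ have norm at most $2^{-n-k}$. Put $v=(v_{n,k})\in V$.

Let $l\le m$ and $(a^1,b^1),\dots,(a^l,b^l)\in G$. The family
$$\Big(\prod_{i=1}^l(a^i_n\partial_1+b^i_k\partial_2)\,v_{n,k}\Big)_{n,k}$$
belongs to $V$. Indeed, each mixed term of order $m$ is bounded by $C|a_n^i||b_k^{i'}|k^n$ for some $i,i'$, where $a^i$ has finite support and $b^{i'}$ decreases rapidly. All other terms are $O(2^{-n-k})$. Checking the integral identity (9) componentwise shows that these families are the iterated derivatives of $v$. So $v\in\mathcal D^m$.

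Suppose that $\omega_v^m$ is continuous. Then $\|\omega^m_v(x_1,\dots,x_m)\|\le\prod\rho(x_i)$ for some seminorm $\rho$. For the unit sequences $e_k$ we have $\rho(0,e_k)\le Ck^L$ with some $C,L\ge1$. Inserting the vectors $(e_n,0)$ and $(0,e_k)$ gives $k^n\le C_nk^{Lm}$ for all $n$ and $k$. This fails for $n>Lm$ and large $k$. So $v\notin V^m$.

**Part 2.** Let $G$ be the real space $\ell^2$ with its weak topology. It is sequentially complete, so its additive group is regular, and $\exp=\mathrm{id}$. On $V=\ell^2(\mathbb N,\mathbb C)$ put $\pi(x)e_n=e^{ix_n}e_n$. Finitely supported vectors are smooth, so $\pi$ is a continuous unitary representation with $V^\infty$ dense.

Every $A_x$ is bounded, so $\mathcal D^\infty=V$. For $v=(2^{-n})_n$, the map $\omega_v^1(x)=(i2^{-n}x_n)_n$ is injective. A linear map that is continuous from a weak topology to a norm topology has finite rank. Hence $v\notin V^1$. ∎

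A related example, with an incomplete normed Lie algebra, appears in [NSZ, §1].

## 8. Applications

**Corollary 8.1.** *Let $G$ be regular or locally exponential, with barrelled Lie algebra. A continuous positive definite function $\varphi$ on $G$ is smooth if and only if $t\mapsto\varphi(\exp tx)$ is smooth near $0$ for every $x\in\mathfrak g$.*

*Proof.* Necessity is clear. For the converse, write $\varphi(g)=\langle\pi(g)v,v\rangle$ with $\pi$ continuous and unitary, by the GNS construction. The function $\varphi(\exp tx)$ is the Fourier transform of the spectral measure of $-iA_x$ at $v$. If it is smooth near $0$, this measure has all moments, so $v\in\mathcal D(A_x^k)$ for all $k$. Thus $v\in\mathcal P^\infty=V^\infty$. ∎

**Corollary 8.2.** *Every continuous homomorphism $f$ from a regular Lie group $G$ to a locally exponential Lie group $H$ is smooth.*

*Proof.* Continuous one-parameter groups of $H$ are smooth [Ne06, §IV.1]. So $f(\exp tx)=\exp(tL(x))$ for a homogeneous map $L:\mathfrak g\to\mathfrak h$.

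Let $W$ be an open balanced $0$-neighbourhood such that $f(\exp W)$ lies in the domain of $\log$. For $x\in W$, the set of $t\in[0,1]$ with $\log f(\exp tx)=tL(x)$ is open, closed and nonempty. Hence $L=\log\circ f\circ\exp$ on $W$, and by homogeneity $L$ is continuous everywhere.

By Theorem A, Proposition 4.1 applies to $\log\circ f$ near $1$. So $f$ is $C^1$, and $L=T_1f$ is linear. The formula $Tf(g\cdot x)=f(g)\cdot L(x)$ now gives smoothness by induction. ∎

The last application extends the smooth part of the Stability Theorem [NS, Thm. 6.14(a)], whose terminology we use. That theorem assumes a Fréchet Lie superalgebra and the Trotter property.

**Corollary 8.3.** *Let $(G,\mathfrak s)$ be a Lie supergroup such that $G$ has a smooth exponential function and $\mathfrak s_{\bar0}$ is barrelled. For every pre-representation $(\pi,\mathcal H,\mathcal B,\rho^{\mathcal B})$ we have $\mathcal B\subseteq\mathcal H^\infty$, and $\rho^{\mathcal B}$ extends uniquely to a smooth unitary representation of $(G,\mathfrak s)$ with domain $\mathcal H^\infty$.*

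*Proof.* By the definition of a pre-representation, $\pi$ is smooth and unitary, and $\mathcal B\subseteq\mathcal D^\infty$. Case (c) of Theorem B(2) gives $\mathcal D^\infty=\mathcal H^\infty$. The proof of [NS, Thm. 6.14(a)] uses the Fréchet and Trotter hypotheses only to obtain this equality. Its other ingredients, [NS, Lemmas 6.6 and 6.8, Prop. 6.9], are stated there without these hypotheses. ∎
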